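\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\n}{\nonumber}

\begin{document}

\begin{center}
{\Large\bf A basis-independent Veltman condition for the SMEFT,\\[1mm] at two loops and beyond}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been proposed that dimension-six operators can cancel the quadratic divergence of the Higgs mass at one loop. We show that these one-loop terms can be given any value by a change of field variables, and we construct a Veltman condition that depends neither on the operator basis nor on the gauge. Power divergences are defined, following Veltman, through the poles at two dimensions. No higher-dimensional operator then contributes at one loop, and none of dimension above six contributes at two loops. We obtain the complete two-loop term for arbitrary flavour structure. It involves 36 of the 59 dimension-six operators and the square of the Weinberg operator. For theories with constant field-space curvature and arbitrary potential and Yukawa form factors, we also sum the leading poles to all loops. The sum shows that the two-loop solutions with $(H^\dagger H)^3$ or a modified top Yukawa coupling survive, while the one with $(H^\dagger H)\Box(H^\dagger H)$ does not.
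\end{abstract}

\section{Introduction}

Can one ask a meaningful question about power divergences in an effective theory? There are two reasons for doubt. Their size depends on the regulator, and with derivative couplings it may also depend on the variables in which the Lagrangian is written \cite{BL}. The first difficulty is present already in the Standard Model (SM), where the Veltman condition (VC) \cite{Veltman} deals with it by assigning a common value
\begin{equation}
Q=\int_p\frac1{p^2}\ \longleftrightarrow\ \frac{\Lambda^2}{16\pi^2}
\end{equation}
to every tadpole. The second is more serious. A condition that separates two Lagrangians for the same theory cannot constrain that theory.

Biswas, Kundu and Mondal \cite{BKM} extended the VC to the SM Effective Field Theory (SMEFT). With a momentum cut-off, they found one-loop terms from six operators and single-vertex two-loop terms from six, and concluded that Wilson coefficients (WC) of order one can satisfy the VC. Their condition was carried over to the Warsaw basis and applied to a scalar triplet in Ref.~\cite{DK}. Related cut-off analyses are given in Refs.~\cite{BSW,AA}. We will see that the one-loop terms of Refs.~\cite{BKM,DK} depend on the choice of fields.

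In this paper, we derive the condition that replaces them. It is complete through two loops, to all orders in the operator dimension. Since a solution needs the two-loop term to be as large as the one-loop term, we then go to all loops for an infinite class of operators.

The tools are not ours. Quadratic divergences were identified with poles at $d=2$ in Ref.~\cite{Veltman} and studied at higher loops in renormalisable theories in Refs.~\cite{JJ,EJ,Jones}. A one-loop renormalisation group for these poles in the SM appears in Ref.~\cite{Bian}, and the subtraction of poles below four dimensions in Ref.~\cite{KSW}. The cancellation of $\delta^4(0)$ terms by the measure is classical \cite{LY}, and so are the pole equations \cite{poles} and the Ricci flow of sigma models \cite{sigma}. The closest two-loop calculation is that of the thermal Higgs mass in the SMEFT \cite{thermal}; we explain the overlap in Section~\ref{sec:two}. To our knowledge, neither the two-loop VC nor its all-loop extension has been given before.

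Section~\ref{sec:count} settles which operators enter at which order. Sections~\ref{sec:sm}, \ref{sec:two} and \ref{sec:all} treat the VC at one, two and all loops. We discuss its solutions in Section~\ref{sec:res} and conclude in Section~\ref{sec:conc}. The diagrams and three independent checks are in the Appendices.

\section{Why operators beyond dimension six do not enter before three loops}\label{sec:count}

Let us first see what goes wrong with a plain cut-off. Take the SM and substitute $H\to H(1+aH^\dagger H)$. At order $a$, the kinetic term produces $2a(O_{\phi,2}+O_{\phi,4})$, where
\begin{equation}
O_{\phi,2}=\tfrac12\,\partial_\mu(H^\dagger H)\,\partial^\mu(H^\dagger H)\,,\qquad
O_{\phi,4}=H^\dagger H\,|D_\mu H|^2\,.
\end{equation}
The other new terms have no derivatives. With the one-loop coefficients of Ref.~\cite{BKM}, the Higgs mass term shifts by $-18a\Lambda^4/16\pi^2$. For a suitable $a$, the SM itself would therefore satisfy the extended VC.

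The trouble is independent of those particular coefficients. A kinetic term $\frac12g_{ij}\partial\phi^i\partial\phi^j$ gives the one-loop potential $\frac12\delta^4(0)\ln\det g$, which here equals $6a\,\delta^4(0)H^\dagger H$. This is just the Jacobian of the substitution, and the invariant measure $\sqrt{\det g}$ cancels it \cite{LY}.

We therefore require three properties of the Euclidean loop integrals:
\begin{itemize}
\item[(i)] loop momenta may be shifted;
\item[(ii)] integration is invariant under rotations and reflections;
\item[(iii)] the integral of a polynomial vanishes, also when it is a subintegral.
\end{itemize}
Veltman's prescription has all three. Add an infrared mass $\mu$ to each denominator and integrate in $d=2-2\epsilon$ dimensions. At $\ell$ loops keep the pole $\epsilon^{-\ell}$, let $\mu\to0$, and write $1/(4\pi\epsilon)$ as $Q$. Factors of $k^2$ may then be cancelled between numerator and denominator: the remainder is $\mu^2$ times an integral of lower degree, which either has no pole of order $\ell$ or has a residue that vanishes with $\mu$.

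Vector fields keep $D$ components, and the Dirac trace of unity is 4. The value $D=4$ is Veltman's, while $D=2$ gives the variant of Ref.~\cite{EJ}. We keep $D$ free in the derivations.

Set the tree-level Higgs mass to zero. Consider a contribution to the mass term from operators of dimensions $d_i$, and let $\nu=\sum_i(d_i-4)$. Its degree of divergence in four dimensions is $2+\nu$, and it vanishes by (ii) unless $\nu$ is even. At one loop, the integrand averages to a multiple of $(p^2)^{\nu/2-1}$. This is a polynomial for $\nu\ge2$, and so it drops out.

At two loops, take $p+q+r=0$ and write $x=p^2$, $y=q^2$, $z=r^2$. The integrand is a sum of monomials
\begin{equation}
x^{-a}y^{-b}z^{-c}\,,\qquad a+b+c=3-\nu/2\,,
\end{equation}
with integer exponents. For $\nu\ge2$, at least one exponent, say $c$, is not positive. Use $p$ and $q$ as variables, expand $z^{-c}$, and average over angles. We are left with products $\int_px^{-a'}\int_qy^{-b'}$ with $a'+b'=3-\nu/2$. By (iii), both $a'$ and $b'$ must be positive. This forces $\nu=2$ and $a'=b'=1$.

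The same count applies to the momentum dependence of the self-energy. The one-loop coefficient of $p^2$ is a multiple of $Q$ for $\nu=2$ and vanishes for $\nu>2$. A tree-level $p^4$ term has $\nu=2$ and multiplies the square of the one-loop mass. Higher powers of $p^2$ enter the pole mass only at higher loops. We conclude:

\medskip
{\em Through two loops, the entire tower of SMEFT operators adds a single term $\cB Q^2$ to the Higgs mass squared. The coefficient $\cB$ is linear in the dimension-six WCs, quadratic in the dimension-five WC, and independent of all others.}
\medskip

The two-loop term with $\nu=0$ belongs to the SM. It is known \cite{JJ,Jones}, is not a power of $Q$, and contains no WC, so we leave it out.

\section{Veltman condition in the Standard Model}\label{sec:sm}

We use the operators and conventions of the Warsaw basis \cite{Warsaw}, with $D_\mu=\partial_\mu+igT^aA^a_\mu$ and
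\begin{equation}
{\cal L}\supset-\lambda(H^\dagger H)^2-\big(\bar lY_eeH+\bar qY_uu\tilde H+\bar qY_ddH+{\rm h.c.}\big)+\sum_iC_iO_i\,.
\end{equation}
Hermitian conjugates are added for non-hermitian operators. The dimension-five term is $C_5^{pr}(\tilde H^\dagger l_p)^TC(\tilde H^\dagger l_r)$, and $m^2$ is the coefficient of $H^\dagger H$ in the potential for canonically normalised $H$.

In real components, $H^\dagger H=\phi^2/2$ and $D_\mu\phi=\partial_\mu\phi+A_\mu^at^a\phi$, with $t^a$ antisymmetric. The vector mass matrix is $M^2_{ab}=t^a\phi\cdot t^b\phi$, and the fermion mass term is $\bar\psi_L\cM(\phi)\psi_R+{\rm h.c.}$ Define
\begin{equation}
c_W=\tfrac34g^2,\qquad c_B=\tfrac14g'^2,\qquad c=c_W+c_B,\qquad T=\sum_\psi N_\psi\tr Y_\psi^\dagger Y_\psi\,,
\end{equation}
where $\psi=e,u,d$ and $N_\psi=1,3,3$. Then $M^2_{aa}=c\phi^2$ and $\tr\cM^\dagger\cM=T\phi^2/2$. With $\Delta=\partial_i\partial_i$, the one-loop potential is
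\begin{equation}
Q\left[\tfrac12\Delta V+\tfrac12(D-1)M^2_{aa}-2\tr\cM^\dagger\cM\right],\label{one}
\end{equation}
so that
\begin{equation}
m^2=\cA Q\,,\qquad \cA=6\lambda+(D-1)c-2T\,.
\end{equation}

To go to higher loops, let $Q\,\Gamma_1[S]$ be the one-loop pole of a local action $S$, and define $S_s$ by
\begin{equation}
dS_s/ds=\Gamma_1[S_s]\,,\qquad S_0=S\,.\label{flow}
\end{equation}
The pole equations \cite{poles} state that if $S$ is the renormalised action, the bare action is $S_{-Q}$, up to subleading poles and field redefinitions. Inverting this relation, if $S$ is the bare action, its leading poles are reproduced by the tree diagrams of $S_Q$. Both cases are described by one function, the mass parameter of $S_Q$:
\begin{equation}
\cV(Q)=m^2(S_Q)=\cA Q+\cB Q^2+\cdots\,.
\end{equation}
The VC reads $\cV(Q)=0$ in terms of bare couplings. In terms of renormalised couplings it says that no bare mass is needed, and reads $\cV(-Q)=0$.

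A change of gauge or a local change of fields alters a one-loop divergence only by terms that vanish on the equations of motion \cite{Kallosh}, and such terms are themselves field redefinitions. Eq.~(\ref{flow}) is thus a flow on actions modulo redefinitions. The pole mass is a function on that space, so $\cV$ is independent of gauge and basis. We verify this explicitly for $\cB$ in the Appendices.

One caution is needed for $D>2$. The $D-2$ components $A_\perp$ of the gauge field act as scalars and acquire their own masses and couplings along the flow, as they do in the SM \cite{Jones}. One must therefore say whether it is the bare or the renormalised action that has the SMEFT form. The function $\cV$ is the same for both choices.

\section{Veltman condition at two loops}\label{sec:two}

The diagrams are evaluated in Appendix~\ref{app:diag}. For $D=4$ and three generations, we find
\begin{equation}
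\cB=\cB_{\rm bos}+\cB_{\rm Yuk}+\cB_{\rm dip}+\cB_{\rm cur}+\cB_{\rm 4f}-12\tr C_5^\dagger C_5\,,\label{B}
\end{equation}
where
\begin{align}
\cB_{\rm bos}={}&-36C_H+\left(60\lambda-6T+\tfrac{15}2g^2+\tfrac52g'^2\right)C_{H\Box}
+\left(-24\lambda+3T+\tfrac52g'^2\right)C_{HD}\n\\
&-96g_s^2C_{HG}-6g^2C_{HW}-26g'^2C_{HB}+9gg'C_{HWB}-27g^3C_W\,,\label{Bbos}\\[2mm]
\cB_{\rm Yuk}={}&18R\,,\qquad R\equiv\sum_\psi N_\psi\re\tr Y_\psi^\dagger C_{\psi H}\,,\label{BYuk}\\[1mm]
\cB_{\rm dip}={}&-\re\tr\Big[18Y_e^\dagger(gC_{eW}-g'C_{eB})+Y_u^\dagger(54gC_{uW}+30g'C_{uB}+96g_sC_{uG})\n\\
&\qquad\qquad+Y_d^\dagger(54gC_{dW}-6g'C_{dB}+96g_sC_{dG})\Big]\,,\label{Bdip}\\[2mm]
\cB_{\rm cur}={}&2\tr\left[(C_{Hl}^{(1)}+3C_{Hl}^{(3)})Y_eY_e^\dagger-C_{He}Y_e^\dagger Y_e\right]
+6\tr\left[(C_{Hq}^{(1)}+3C_{Hq}^{(3)})Y_dY_d^\dagger-C_{Hd}Y_d^\dagger Y_d\right]\n\\
&-6\tr\left[(C_{Hq}^{(1)}-3C_{Hq}^{(3)})Y_uY_u^\dagger-C_{Hu}Y_u^\dagger Y_u\right]-12\re\tr C_{Hud}Y_d^\dagger Y_u\n\\
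&-2g'^2\tr\left[C_{Hq}^{(1)}+2C_{Hu}-C_{Hd}-C_{Hl}^{(1)}-C_{He}\right]-6g^2\tr\left[C_{Hl}^{(3)}+3C_{Hq}^{(3)}\right],\label{Bcur}\\[2mm]
\cB_{\rm 4f}={}&8\,C_{le}^{prst}Y_e^{pt*}Y_e^{rs}+\sum_{\psi=u,d}\big(24C_{q\psi}^{(1)}+32C_{q\psi}^{(8)}\big)^{prst}Y_\psi^{pt*}Y_\psi^{rs}\n\\
&-24\re\left[C_{ledq}^{prst}Y_e^{pr*}Y_d^{ts}-C_{lequ}^{(1)prst}Y_e^{pr*}Y_u^{st*}\right]\n\\
&-\re\left[72\,C_{quqd}^{(1)prst}Y_u^{pr*}Y_d^{st*}+\big(12C_{quqd}^{(1)}+16C_{quqd}^{(8)}\big)^{prst}Y_u^{sr*}Y_d^{pt*}\right].\label{B4f}
\end{align}
Eqs.~(\ref{B})--(\ref{B4f}) are our first main result. With renormalised couplings, the two-loop VC is
\begin{equation}
6\lambda+\tfrac94g^2+\tfrac34g'^2-2T-\frac{\Lambda^2}{16\pi^2}\,\cB=0\,,\label{VC}
\end{equation}
and with bare couplings the last sign is reversed. A few points deserve attention.

\begin{itemize}
\item Of the 59 operators, 36 contribute. Most of them do so through diagrams that are absent from Ref.~\cite{BKM}, namely those with a fermion loop or an additional SM vertex. In particular, $O_{BW}$, $O_B$ and the Weinberg operator, which are discarded there, all contribute.

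\item The one-loop shift of the Higgs kinetic term, multiplied by the one-loop mass, is part of $\cB$. Without it the result would depend on the basis.

\item The reduction of the Warsaw-basis integrals uses only shifts, sign reversal of a momentum, and property (iii). It therefore also holds for dimensionally regulated sums on a circle of length $L$. If all fields are periodic, $Q=1/(12L^2)$, and $\cB/(144L^4)$ is a finite contribution of the non-zero modes to the Higgs mass. This gives $\cB$ a meaning that involves no cut-off.

\item For the same reason, the terms without fermion lines must agree with the corresponding thermal mass terms \cite{thermal}, once the field is normalised. We claim no priority for those numbers, and have not made a term-by-term comparison. The terms with fermion lines are different, because the thermal fermion tadpole is $-Q/2$.
\end{itemize}

\section{Veltman condition to all loops}\label{sec:all}

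Eq.~(\ref{VC}) needs $\cB Q=\cA$, so the higher terms of $\cV$ cannot be assumed small. We can sum them for the following class. Take an arbitrary polynomial potential $V$, arbitrary polynomial mass matrices $\cM(\phi)$, canonical gauge and fermion kinetic terms, and the scalar metric
\begin{equation}
g_{ij}=\delta_{ij}+\frac{\kappa\,\phi_i\phi_j}{1-\kappa\phi^2}\,,
\end{equation}
whose curvature $\kappa$ is constant. At dimension six, this includes $C_H$, $C_{\psi H}$ and $C_{H\Box}=-\kappa/2$.

In two dimensions, scalars (including $A_\perp$) have weight 0 and fermions weight $\frac12$. Derivatives, gauge couplings and $\cM$ have weight 1, and $V$ has weight 2. A pole is a polynomial of weight 2 in these quantities. Every interaction of a fermion or a gauge field carries a factor of $\cM$ or of a gauge coupling. Hence only the metric, the fermion masses and the potential are renormalised. (A term linear in $\epsilon^{\mu\nu}F_{\mu\nu}$ also has weight 2, but its Dirac trace vanishes.)

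The scalar loop gives the standard sigma-model poles \cite{sigma}, and the vector and fermion loops are those of Eq.~(\ref{one}). At $A_\perp=0$, Eq.~(\ref{flow}) becomes
\begin{align}
&\dot g_{ij}=-R_{ij}\,,\qquad \dot\cM=\tfrac12\nabla^2\cM\,,\qquad \dot M^2_{\perp}=\tfrac12\nabla^2M^2_{\perp}+{\rm const}\,,\n\\
&\dot V=\tfrac12\nabla^2V+\tfrac12g_{ij}(t^a\phi)^i(t^a\phi)^j+\tfrac12(D-2)M^2_{\perp}-2\tr\cM^\dagger\cM\,.\label{system}
\end{align}
Here $M^2_\perp$ is the trace of the $A_\perp$ mass matrix, initially $c\phi^2$. Its constant source comes from the gauge couplings of $A_\perp$ to the gauge fields and fermions, which do not involve $\phi$.

The initial metric has $R_{ij}=3\kappa g_{ij}$, and so it is merely rescaled:
\begin{equation}
g_s=w_s^3\,g\,,\qquad w_s=(1-3\kappa s)^{1/3}\,,\qquad
\nabla_s^2=w_s^{-3}\left[\Delta-\kappa E(E+3)\right],
\end{equation}
with $E=\phi\cdot\partial$. The homogeneous equations in (\ref{system}) are solved by
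\begin{equation}
U(w)=\exp\left\{-\frac{\ln w}{2\kappa}\left[\Delta-\kappa E(E+3)\right]\right\},
\end{equation}
which is triangular on polynomials. Thus $\cM_s=U(w_s)\cM$. From $\Delta\phi^{2k}=4k(k+1)\phi^{2k-2}$ we get
\begin{equation}
U\phi_i=w^2\phi_i\,,\qquad [\phi^2]\,U\phi^2=w^5\,,\qquad [\phi^2]\,U\phi^4=\frac{4(w^5-w^{14})}{3\kappa}\,,\label{U}
\end{equation}
where $[\phi^2]$ extracts the coefficient of $\phi^2$. Now integrate the equation for $V$ and divide by the kinetic normalisation $w^3$, with $w=w_Q$:
\begin{equation}
\cV(Q)=\frac2{w^3}[\phi^2]\left\{U(w)V+\int_0^Q\!ds\;U\!\Big(\frac w{w_s}\Big)
\Big[\frac c2\big(w_s^3+(D-2)w_s^5\big)\phi^2-2\tr\cM_s^\dagger\cM_s\Big]\right\}.\label{master}
\end{equation}
This is our second main result. It sums the leading poles at every loop order, and the integral is elementary for any polynomials $V$ and $\cM$. Let us evaluate two cases.

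(1) {\em Curvature only.} Take the SM forms of $V$ and $\cM$. Using Eq.~(\ref{U}) and $ds=-w_s^2dw_s/\kappa$,
\begin{equation}
\cV=\frac{w^2}{\kappa}\left[\frac{2\lambda}3(1-w^9)+c(1-w)+\frac{(D-2)c}{3}(1-w^3)-T(1-w^2)\right].\label{curved}
\end{equation}

(2) {\em Flat metric, with $C_H$ and $C_{\psi H}$.} Now $U(w/w_s)=e^{(Q-s)\Delta/2}$, which sends $\phi^4$ and $\phi^6$ to terms $12(Q-s)\phi^2$ and $144(Q-s)^2\phi^2$. The Yukawa matrices in $\cM_s$ are $Y-3sC-\frac12C\phi^2$. With $R_2=\sum_\psi N_\psi\tr C_{\psi H}^\dagger C_{\psi H}$, the fermionic part of Eq.~(\ref{master}) is
\begin{equation}
-2\int_0^Qds\left[T-6sR+9s^2R_2-12(Q-s)(R-3sR_2)+36(Q-s)^2R_2\right].
\end{equation}
The series therefore terminates at three loops:
\begin{equation}
\cV=\left[6\lambda+(D-1)c\right]Q-36C_HQ^2-2Q\left(T-9RQ+21R_2Q^2\right).\label{flat}
\end{equation}

The $Q^2$ term of Eq.~(\ref{curved}) is $\kappa[-30\lambda+3T-(2D-3)c]$. This and the $Q^2$ terms of Eq.~(\ref{flat}) agree with the diagrams of Appendix~\ref{app:diag}, which make no use of the flow.

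\section{Results}\label{sec:res}

For illustration, we take $D=4$ and the renormalised couplings at the top mass \cite{Buttazzo}: $\lambda=0.126$, $y_t=0.937$, $g=0.648$, $g'=0.358$ and $g_s=1.167$. They give $\cA=-3.47$. A phenomenological study should evolve them to $\Lambda$. With one WC at a time, Eq.~(\ref{VC}) is solved by
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccccccc}
WC & $C_{HG}$ & $C_{uG}^{33}$ & $C_{uH}^{33}$ & $C_H$ & $C_{qu}^{(1)3333}$ & $C_W$ & $C_{HD}$ & $C_{H\Box}$ & $C_{HB}$ & $C_{HW}$\\ \hline
$\Lambda^2C$ & $4.2$ & $5.2$ & $-11$ & $15$ & $-26$ & $75$ & $-105$ & $115$ & $164$ & $218$
\end{tabular}
\end{center}
No other single WC gives a smaller value than $C_{HG}$. The two-derivative Higgs operators need coefficients near $10^2$, where Ref.~\cite{BKM} found values of order one. Three entries can be tested against the all-loop formulae.

For $C_H$ alone, Eq.~(\ref{flat}) has no term beyond $Q^2$, and the entry stands.

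For the Yukawa operators, the Cauchy--Schwarz inequality $R^2\le TR_2$ gives
\begin{equation}
T-9RQ+21R_2Q^2\ \ge\ T/28\,,
\end{equation}
for either sign of $Q$ and any flavour structure. These operators can thus reduce the fermion contribution by at most a factor of 28, and can never reverse it. That is enough for the VC, and the solution moves from $\Lambda^2C_{uH}^{33}\simeq-11$ to $-14$.

For the curvature, the outcome is different. Eq.~(\ref{curved}) factorises as $\cV=w^2(1-w)F(w)/\kappa$, with
\begin{equation}
F(w)=\tfrac23\lambda\sum_{j=0}^8w^j+c+\tfrac23c(1+w+w^2)-T(1+w)\,.
\end{equation}
The loop expansion converges for $3|\kappa|Q<1$, which for either sign of $Q$ means $0<w<2^{1/3}$. The function $F$ is convex for $w>0$, with $F(0)\simeq-2.0$ and $F(2^{1/3})\simeq-2.5$. Hence {\em a constant curvature alone cannot satisfy the VC anywhere in the domain of convergence}. The only positive zero is at $w\simeq1.45$. It corresponds to $\Lambda^2C_{H\Box}\simeq-54$, opposite in sign to the two-loop entry, which is thus an artefact of truncation.

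\section{Conclusion}\label{sec:conc}

The one-loop terms by which dimension-six operators were thought to satisfy the VC can be altered at will by a field redefinition. In a prescription that respects such redefinitions, they are absent. The first effect arises at two loops, and Eqs.~(\ref{B})--(\ref{B4f}) give it for the whole SMEFT. Eq.~(\ref{master}) extends it to all loops for constant curvature with arbitrary potential and Yukawa form factors.

Two limitations remain. First, $Q=\Lambda^2/16\pi^2$ is a convention here, just as it is in the original VC. Our formulae are independent of basis and gauge, but they do not give the threshold correction of a particular ultraviolet theory. Second, beyond two loops we have kept only the leading poles at $d=2$, and solved the flow only for the class of Section~\ref{sec:all}. The other entries of the table, including the gluonic ones, have not been tested against higher orders.

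\appendix
\numberwithin{equation}{section}
\section{The two-loop diagrams, operator by operator}\label{app:diag}

Put $\phi=h+\chi$ with $h$ constant, $u^a=t^ah$, and use the gauge-fixing term $(\partial\cdot A^a+\xi u^a\cdot\chi)^2/2\xi$. Let $\eta=\xi-1$. The scalar mass matrix $m_\chi^2$ has trace $(6\lambda+\xi c)h^2$. The cubic scalar and scalar-gauge vertices of the Euclidean action are
\begin{equation}
S_3\supset\lambda(h\cdot\chi)\chi^2+A^a_\mu\,\partial_\mu\chi\cdot t^a\chi+\tfrac12A^a_\mu A_\mu^b\,\chi_i\partial_iM^2_{ab}\,.
\end{equation}
A term $O$ in the action, with vertices $O_n$ of order $n$ in the quantum fields, contributes to the potential through three topologies. They are the figure-eight $\langle O_4\rangle$, the sunset $-\langle O_3S_3\rangle$, and $O_2$ closed by a one-loop self-energy. In the Warsaw basis $O_2$ contains at least $h^2$, so that self-energy is the massless one. With $\delta V$ the sum at order $h^2$,
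\begin{equation}
\cB Q^2=2\,\delta V/h^2-\delta Z\,\cA Q\,.\label{BZ}
\end{equation}
The one-loop kinetic shift $\delta Z$ is the tadpole of a four-point vertex, and only the $H^4D^2$ operators produce one.

Two rules suffice for the sunsets. For $N(x,y,z)$ homogeneous, linear in the first case and quadratic in the second,
\begin{equation}
\int\frac{N}{xyz}=N(1,1,1)\,Q^2\,,\qquad
\int\frac{N}{x^2yz}=\big(N(1,1,1)-[yz]N\big)\,Q^2\,.\label{rules}
\end{equation}
Indeed, $1/x^2$ integrates to zero by (iii), and $y/(x^2z)=(x+z+2p\cdot r)/(x^2z)$ integrates to $Q^2$. The other monomials are immediate. Figure-eights need
\begin{equation}
\langle\chi_i\chi_j\rangle=Q\delta_{ij},\quad
\langle\partial\chi_i\cdot\partial\chi_j\rangle=-Q(m^2_\chi)_{ij},\quad
\langle F^a_{\mu\nu}F^b_{\mu\nu}\rangle=-2(D-1)QM^2_{ab},\quad
\langle\psi_R\bar\psi_L\rangle=Q\cM^\dagger P_R.
\end{equation}

\paragraph{Massless SM subdiagrams.}
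The scalar self-energy is
\begin{equation}
\Pi=\left[6\lambda+(D+\eta)c\right]Q+\int_q\frac{2T\,q\cdot r-c\left[(p-q)^2+\eta(x-y)^2/z\right]}{yz}\,,
\end{equation}
and Eq.~(\ref{rules}) gives
\begin{equation}
\int_p\Pi/p^2=\left[6\lambda+(D-3-\eta)c-T\right]Q^2\,.\label{Pi}
\end{equation}
The Yukawa sunset contributes $-Q^2\tr\partial_i\cM^\dagger\partial_i\cM$ to the vacuum energy. A gauge factor $X$ contributes $E_XQ^2$, with
\begin{equation}
E_X=\tfrac14(D-2)^2g_X^2f^{abc}f^{abc}+(2D-3)c_X-\tfrac12(D-2)g_X^2\sum_{\rm Weyl}\tr T^aT^a\,,\label{EX}
\end{equation}
and $c_G=0$. In Feynman gauge, the first coefficient is the sum $\frac14D(D-1)-\frac34(D-1)+\frac14$ of the figure-eight, sunset and ghost diagrams. The second is $2D-3$, from the scalar figure-eight and sunset. The derivative $\partial_\xi E_X$ vanishes because the vacuum polarisation is transverse.

For $X=G,W,B$ we have $f^{abc}f^{abc}=24,6,0$ and $\sum\tr T^aT^a=48,18,10$. At $D=4$, this gives $E_X=-24g_s^2$, $-\frac{33}4g^2$ and $-\frac{35}4g'^2$.

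\paragraph{$H^6$.}
The figure-eight is $-C_H(Q^2/8)\Delta^2(\phi^6/8)=-18C_HQ^2h^2$, so $\cB=-36C_H$.

\paragraph{$H^4D^2$.}
Let $J$ represent multiplication of $H$ by $i$. The action contains $\frac12\kappa_Pj_\mu j_\mu$, with $j_\mu=\phi\cdot PD_\mu\phi$ and $P=1,J$. The coefficients are
\begin{equation}
\kappa_1=-2C_{H\Box}+\tfrac12C_{HD}\,,\qquad \kappa_J=\tfrac12C_{HD}\,.
\end{equation}
With $v=P^Th$ and $K^a$ the symmetric part of $Pt^a$,
\begin{equation}
j_\mu=v\cdot\partial_\mu\chi+\chi\cdot P\partial_\mu\chi+A^a_\mu\left(hK^ah+2hK^a\chi+\chi K^a\chi\right).
\end{equation}
Define $\sigma h^2=2|K^ah|^2+(hK^ah)\tr K^a$. Then $\sigma=0$ for $P=1$, and $\sigma=2c+4c_B$ for $P=J$. In units of $\kappa_Ph^2Q^2$, the diagrams are
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
scalar figure-eight & $-\frac12(6\lambda+\xi c)$\\
scalar-vector figure-eight & $(D+\eta)\sigma$\\
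sunset with the $\lambda$ vertex & $-6\lambda$ for $P=1$, and $0$ for $P=J$\\
sunset with the $A\chi\partial\chi$ vertex & $-(\frac32+\eta)\sigma$\\
self-energy, Eq.~(\ref{Pi}) & $-\frac12[6\lambda+(D-3-\eta)c-T]$
\end{tabular}
\end{center}
The first sunset has numerator $-p\cdot r$ and index factor $2\lambda(v\cdot h\tr P+hPv+vPh)$. The second has numerator $p\cdot(p-q)+\eta(p\cdot r)(y-x)/z$ and index factor $\sigma h^2$. The gauge parameter cancels in the sum. Since $\delta Z=\kappa_PQ$, Eq.~(\ref{BZ}) gives
\begin{equation}
\cB=\kappa_1\left[-30\lambda+3T-(2D-3)c\right]+\kappa_J\left[-18\lambda+3T+(2D-3)(c+4c_B)\right].
\end{equation}

\paragraph{$X^2H^2$.}
The action contains $\frac14k_{ab}(\phi)F^a_{\mu\nu}F^b_{\mu\nu}$. For $O_{HX}$, $k_{ab}=k_X\delta_{ab}$ with $k_X=-2C_{HX}\phi^2$. For $O_{HWB}$, $k_{IB}=k_{BI}=-2C_{HWB}H^\dagger\tau^IH$. The vertices with no $\chi$ only rescale $g_X^2$ and $\xi$, and give $-k_XE_XQ^2$. Adding the $\chi\chi FF$ figure-eight and the $\chi FF$ sunset, in which only transverse vectors propagate,
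\begin{equation}
\delta V/Q^2=-\tfrac14(D-1)\left(\Delta k_{ab}\,M^2_{ab}+\partial_ik_{ab}\,\partial_iM^2_{ab}\right)-\sum_Xk_XE_X\,.
\end{equation}
Now $M^2_{IB}=\frac12gg'H^\dagger\tau^IH$. The functions $H^\dagger\tau^IH$ are harmonic, and $\sum_I|\partial(H^\dagger\tau^IH)|^2=3\phi^2$. Hence
\begin{equation}
\cB=\sum_X\left[4E_X+12(D-1)c_X\right]C_{HX}+3(D-1)gg'C_{HWB}\,.
\end{equation}
Operators with a dual field strength give zero, as two momenta cannot saturate the Levi-Civita tensor.

\paragraph{$X^3$.}
The operator $O_G$ has no two-loop diagram that depends on $h$. For $O_W$, the action contains $C_W\varepsilon^{IJK}W^I_{\mu\nu}W^J_{\nu\rho}W^K_{\rho\mu}$, and the SM vertex is $-g\varepsilon^{IJK}\partial_\mu W^I_\nu W^J_\mu W^K_\nu$. The figure-eight vanishes by antisymmetry. In the sunset, each of the three cyclic terms of the SM vertex gives $2(D-2)G$, where
\begin{equation}
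G=p^2q^2-(p\cdot q)^2=\tfrac14\left(2xy+2yz+2zx-x^2-y^2-z^2\right),\qquad \int\frac G{x^2yz}=\frac{Q^2}4\,.\label{Gram}
\end{equation}
Thus $\delta V=36(D-2)gC_W\int G/(xyz)$, with one insertion of $-g^2h^2/4$ on any of the three lines. This gives $\cB=-\frac{27}2(D-2)g^3C_W$.

\paragraph{$\psi^2H^3$ and the Weinberg operator.}
A change $\delta\cM$ gives a figure-eight and a sunset,
\begin{equation}
\delta V=-2Q^2\re\tr\left(\cM^\dagger\Delta\delta\cM+\partial_i\cM^\dagger\partial_i\delta\cM\right).\label{dM}
\end{equation}
For $Y\to Y-\frac12C_{\psi H}\phi^2$, the two traces are $-3Rh^2$ and $-\frac32Rh^2$, so $\cB=18R$.

The Weinberg operator gives a Majorana matrix $\cal N$ with $\tr{\cal N}^\dagger{\cal N}=\phi^4\tr C_5^\dagger C_5$ and $\Delta{\cal N}=0$. Only the sunset survives:
\begin{equation}
\delta V=-\tfrac12Q^2\tr\partial_i{\cal N}^\dagger\partial_i{\cal N}=-\tfrac14Q^2\Delta\tr{\cal N}^\dagger{\cal N}=-6Q^2h^2\tr C_5^\dagger C_5\,.
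\end{equation}

\paragraph{$\psi^2XH$.}
Write the operators as $\bar\psi_L\sigma^{\mu\nu}{\cal D}^a(\phi)\psi_RF^a_{\mu\nu}+{\rm h.c.}$ in $\cal L$. They become $i\bar\psi_L\gamma_{\mu\nu}{\cal D}^a\psi_RF^a_{\mu\nu}$ in the Euclidean action. Figure-eights vanish because $\langle\bar\psi\gamma_{\mu\nu}\psi\rangle=0$. The sunset has one gauge vertex and one mass insertion. Using $\gamma_{\mu\nu}\gamma_\nu=(D-1)\gamma_\mu$, the two positions of the insertion have numerators $-r\cdot p$ and $-r\cdot q$, where $r$ is the vector momentum. Each integrates to $Q^2/2$, and
\begin{equation}
\delta V=-4(D-1)Q^2\re\tr\left[\cM^\dagger\left(T_L^a{\cal D}^a+{\cal D}^aT^a_R\right)\right],
\end{equation}
with the gauge couplings included in $T^a_{L,R}$. The group factors are $\frac32g$ for $W$ and $\frac83g_s$ for $G$. For $B$, they are $-\frac32g'$, $\frac56g'$ and $-\frac16g'$ for $e$, $u$ and $d$. This is Eq.~(\ref{Bdip}).

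\paragraph{$\psi^2H^2D$.}
These operators add an anti-hermitian connection $\phi_i\omega_{ij}D_\mu\phi_j$ to the fermion covariant derivative. Their figure-eights vanish, and there are two cubic vertices.

The first shifts the gauge vertex by $h\omega t^ah$. The last term of Eq.~(\ref{EX}) then yields the last line of Eq.~(\ref{Bcur}), multiplied by $(D-2)/2$.

The second is $\bar\psi\gamma_\mu\Omega_j\partial_\mu\chi_j\psi$, with $\Omega_j=h_i\omega_{ij}$. The substitution $\psi\to(1-\Omega_j\chi_j)\psi$ trades it for $\delta\cM=\chi_j(\Omega_j^L\cM-\cM\Omega^R_j)$. Let
\begin{equation}
\Xi=\re\tr\left[\cM^\dagger\left(\Omega^L_j\partial_j\cM-\partial_j\cM\,\Omega_j^R\right)\right].
\end{equation}
The two terms of Eq.~(\ref{dM}) are $-4\Xi Q^2$ and $+2\Xi Q^2$, the second by anti-hermiticity of $\Omega_j$. So $\delta V=-2\Xi Q^2$. The operator $\Omega_j\partial_j$ maps $(H,\tilde H)$ to $C(-H,\tilde H)$ for singlet currents, and to $-3C(H,\tilde H)$ for triplet currents. For $O_{Hud}$, it gives $\Xi=6H^\dagger H\re\tr C_{Hud}Y_d^\dagger Y_u$. These are the Yukawa terms of Eq.~(\ref{Bcur}).

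\paragraph{$\psi^4$.}
Only the figure-eight exists, with $\delta V=-C\langle O\rangle$, and both of its loops must flip chirality. In units of $Q^2H^\dagger H$ times the Yukawa factors in Eq.~(\ref{B4f}), the contractions are as follows.
\begin{itemize}
\item For $O_{le}$, $O_{qu}$ and $O_{qd}$, one has $-\tr(\gamma_\mu P_L\gamma_\mu P_R)=-2D$. The colour factor is 1 for leptons, 3 for singlets and 4 for octets.
\item For the scalar operators, each closed bilinear gives $-2N_\psi$. With the SU(2) contraction, this is $12$ for $O_{ledq}$, $-12$ for $O^{(1)}_{lequ}$ and $36$ for $O^{(1)}_{quqd}$.
\item The crossed contraction gives $6$ for $O_{quqd}^{(1)}$ and $8$ for $O_{quqd}^{(8)}$.
\end{itemize}
Adding the hermitian conjugates gives Eq.~(\ref{B4f}). The operator $O_{lequ}^{(3)}$ has a vanishing Dirac trace, and the remaining ones admit no chirality-flipping contraction.

\section{Three operators outside the Warsaw basis}

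The basis of Ref.~\cite{BKM} contains three relevant operators that are not in the Warsaw basis. We compute them directly, in Feynman gauge, and compare with their reductions by the equations of motion. All terms of $\delta V$ are in units of $h^2Q^2$.

For $O_{\phi,4}$, the vertices in which $H^\dagger H$ is replaced by $h^2/2$ rescale the scalar kinetic term, and give $-6\lambda+T$. The figure-eights give $-6\lambda-c+2Dc$, and the sunsets give $-3\lambda-\frac32c$. With $\delta Z=2Q$,
\begin{equation}
\cB[O_{\phi,4}]=-42\lambda+6T+(2D-3)c\,.
\end{equation}
On the other hand,
\begin{equation}
O_{\phi,4}\simeq\tfrac12O_{H\Box}+2\lambda O_H+\tfrac12\sum_\psi\left(Y_\psi O_{\psi H}+{\rm h.c.}\right).
\end{equation}
By Appendix~\ref{app:diag}, the right side gives $30\lambda-3T+(2D-3)c-72\lambda+9T$, which is the same.

Next take $O_X=\frac12F^a_{\mu\nu}D^\mu\phi\cdot t^aD^\nu\phi$, with $a$ in the factor $X=B,W$ of dimension $n_X=1,3$. These are $O_B$ and $O_W$ of Ref.~\cite{BKM}. The $F\partial\chi\partial\chi$ sunset has the numerator $G$ of Eq.~(\ref{Gram}). It gives $c_X(3\lambda+c/2)$ from scalar mass insertions and $c_X^2/n_X$ from the vector one. The $FA\partial\chi$ sunset gives $-(D-1)c_X(c-c_X+c_X/n_X)$. For $X=W$, the $h^2FAA$ vertex adds $\frac23(D-1)(D-3)c_W^2$. Finally, $\int_qG/(yz)=p^2Q/2+O(p^4)$ gives $\delta Z=-2c_XQ$. Thus
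\begin{align}
\cB[O_B]&=c_B\left[18\lambda-4T+c+2c_B\right],\n\\
\cB[O_W]&=c_W\left[18\lambda-4T+c+\tfrac23c_W+\tfrac43(D-1)(D-2)c_W\right].\label{BW}
\end{align}
Integration by parts and the gauge field equations give
\begin{align}
O_B&\simeq\frac{g'^2}8O_{HB}+\frac{gg'}8O_{HWB}-\frac{g'^2}4\Big[2O_{HD}+\tfrac12O_{H\Box}+\sum_f{\sf y}_fO^{(1)}_{Hf}\Big],\n\\
O_W&\simeq\frac{g^2}8O_{HW}+\frac{gg'}8O_{HWB}-\frac{g^2}8\Big[O_{H\Box}+4O_{\phi,4}+O^{(3)}_{Hl}+O^{(3)}_{Hq}\Big],
\end{align}
where ${\sf y}_f$ is the hypercharge and flavours are summed. Inserting the values from Appendix~\ref{app:diag} reproduces Eq.~(\ref{BW}) for every $D$. In particular, the fermion loops cancel between the $X^2H^2$ and the current operators, as they must.

\end{document}
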